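\documentclass{article}
\usepackage{amsmath}

\begin{document}

\title{Causality, Crossing and the Strong Phases in $B\to D\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The estimate of $10^\circ$ for the strong phase in $\bar B^0\to D^+\pi^-$ amounts to assuming that the isospin-averaged amplitude is real. For a massless pion we replace this assumption by an exact dispersive formula for its phase, with all intermediate states included. We also derive a crossing relation between the $D^+\pi^-$ and $D^0\pi^-$ amplitudes. It implies that, at first order in the inverse pion energy, the exchange amplitude is minus the complex conjugate of the color-suppressed amplitude at reversed recoil. In the small-velocity limit the two favored decays therefore have equal rather than opposite phases, and the isospin phase difference vanishes at this order. A new numerical value at the physical recoil is not obtained.
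\end{abstract}

A weak decay amplitude acquires a strong phase through the interactions of the hadrons it produces. With one channel open, Watson's theorem gives this phase. In $B$ decays very many channels are open, and estimates usually rest on a choice of the dominant ones. In this way Wolfenstein \cite{W} argued that the $30^\circ$ difference between the isospin phases in $B\to D\pi$ means a phase of about $10^\circ$ for $\bar B^0\to D^+\pi^-$. Here we ask what can be said about these phases without making any such choice.

Let $A_3$ and $A_1$ be the complex amplitudes for $I=\frac32$ and $\frac12$, with phases $\delta_3$ and $\delta_1$. Let $A_f$ be the factorized amplitude, from which phases are measured. We define $R$ and $w$ by
\begin{align}
A_{0-}&=A(D^0\pi^-)=A_3=A_fR\,(1+w), \tag{1a}\\
A_{+-}&=A(D^+\pi^-)=\tfrac13A_3+\tfrac23A_1=A_fR\,(1-w), \tag{1b}\\
A_{00}&=A(D^0\pi^0)=\tfrac{\sqrt2}{3}(A_3-A_1)=\sqrt2\,A_fR\,w. \tag{1c}
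\end{align}
The three moduli give
\begin{equation}
|A_fR|^2=\frac{|A_{0-}|^2+|A_{+-}|^2-|A_{00}|^2}{2},\qquad
\mathrm{Re}\,w=\frac{|A_{0-}|^2-|A_{+-}|^2}{4|A_fR|^2}, \tag{2}
\end{equation}
and also $|w|$. The branching ratios are $4.61(10)$, $2.51(8)$ and $0.267(9)$ in units of $10^{-3}$ \cite{Davies}. With a lifetime ratio of $1.076$ they yield $w=0.136\pm0.150\,i$, the sign being undetermined. Writing $\theta=\arg R$, the phases of the favored decays are
\begin{equation}
\delta_{+-}=\theta\mp9.8^\circ,\qquad \delta_{0-}=\theta\pm7.5^\circ, \tag{3}
\end{equation}
with errors of about half a degree. The isovector exchange of Ref.~\cite{W} gives $\mathrm{Im}\,A_3/\mathrm{Im}\,A_1=-\frac12$. Since $3A_fR=2A_3+A_1$, this is just the statement $\theta=0$. The problem is thus to find $\theta$.

At leading power in the heavy quark expansion, $\theta$ is calculable and amounts to a few degrees \cite{BBNS,Huber}. But $w$ vanishes in that approximation, so the next power is needed. Mantry, Pirjol and Stewart \cite{MPS} showed that the color-suppressed amplitude $C$ and the exchange amplitude $E$ both enter at the next power, through soft functions whose phases are left free. Flavor $SU(3)$ fits \cite{CR,Davies,BBL} constrain only relative phases. The earlier work closest in method is that of Suzuki \cite{Suzuki}, who related the phase of a two-body decay amplitude to its modulus by continuing the mass of the decaying particle off shell; see also Ref.~\cite{Caprini}. We keep all particles on shell and let the weak operator carry momentum, as has been done for $K\to\pi\pi$ \cite{Buchler}. It is this choice that provides a crossing relation between different decay modes.

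We take $m_u=m_d=0$, so that isospin is exact and the pion is massless, and we neglect electromagnetism. Apart from a constant factor the weak Hamiltonian is
\[
O=C_1\,(\bar c_ib_i)_{V-A}(\bar d_ju_j)_{V-A}+C_2\,(\bar c_ib_j)_{V-A}(\bar d_ju_i)_{V-A},
\]
with $C_1$ and $C_2$ real. Fix the heavy meson momenta $p=m_Bv$ and $p'=m_Dv'$ and a future-pointing lightlike vector $n$. For $\omega>0$ define
\begin{equation}
A_{+-}(\omega)=\langle D^+(p')\,\pi^-(\omega n)\ \mathrm{out}|\,O(0)\,|\bar B^0(p)\rangle, \tag{4}
\end{equation}
and similarly for the other modes. We take $v$, $v'$ and $n$ in one plane, with $n\cdot v=e^{-y/2}$, $n\cdot v'=e^{y/2}$ and $v\cdot v'=\cosh y$. The physical decay has $p-p'=\omega n$, which gives
\[
y=\ln(m_B/m_D)=1.04,\qquad \omega=\sqrt{m_Bm_D}\,\sinh y=3.9\ \mathrm{GeV}.
\]
The factorized amplitude is a real multiple of $if_\pi\omega\,\langle D|\bar c\,n\!\cdot\!\gamma\,b|\bar B\rangle$.

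We make two assumptions. The first is the usual one behind forward dispersion relations for a massless particle \cite{GGT}. The reduction formula and local commutativity hold, and the amplitudes are polynomially bounded. On the real axis they are H\"older continuous and have the usual soft-pion expansion. The second is color transparency. As $\omega\to\pm\infty$, $R$ tends to nonzero limits apart from a real power of $\ln|\omega|$, and $w$ falls as some power of $\omega$.

Let $\phi\propto\bar u\,i\gamma_5d$ be the pion field, and set
\[
M(\omega)=i\int d^4x\,e^{i\omega n\cdot x}\,\partial^2\Big\{\Theta(x^0)\,\langle D^+|[\phi(x),O(0)]|\bar B^0\rangle\Big\}.
\]
The integrand vanishes outside the forward light cone, and inside it $n\cdot x\ge0$. So $M$ is the Fourier transform of a function of $n\cdot x$ supported on a half line, and it is analytic for $\mathrm{Im}\,\omega>0$.

For real $\omega$ the integral reduces to a surface term at $x^0=+\infty$. Let $a$ annihilate a $\pi^-$ and $b^\dagger$ create a $\pi^+$, each with momentum $\omega n$ and $\omega>0$. Then
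\[
M(\omega)=\langle D^+|[a_{\rm out},O]|\bar B^0\rangle,\qquad
M(-\omega)=\langle D^+|[O,b^\dagger_{\rm out}]|\bar B^0\rangle .
\]
The $B$ and $D$ are stable under the strong interactions, so $a_{\rm out}|\bar B^0\rangle=0$ and $\langle D^+|b^\dagger_{\rm out}=0$. Hence $M(\omega)$ is the amplitude (4), and its continuation to negative energy is
\[
A_{+-}(-\omega)=\langle\bar B^0(p)\,\pi^+(\omega n)\ \mathrm{out}|\,O^\dagger\,|D^+(p')\rangle^* .
\]

Now apply the symmetry $u\leftrightarrow d$. It turns $\bar B^0$, $D^+$ and $\pi^+$ into $B^-$, $D^0$ and $\pi^-$, and it turns $O^\dagger$ into $O$ with $b$ and $c$ interchanged. The matrix element on the right is therefore $A_{0-}$ for the reversed heavy quark transition. We denote this reversal, $(m_b,v)\leftrightarrow(m_c,v')$, by a tilde. The same argument applies starting from $A_{0-}$, so
\begin{equation}
A_{+-}(-\omega)=\tilde A_{0-}(\omega)^*,\qquad A_{0-}(-\omega)=\tilde A_{+-}(\omega)^* . \tag{5}
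\end{equation}
No heavy quark expansion has been used. Because $A_f(-\omega)=\tilde A_f(\omega)^*$, it follows that
\begin{equation}
R(-\omega)=\tilde R(\omega)^*,\qquad w(-\omega)=-\tilde w(\omega)^* . \tag{6}
\end{equation}

We also need the behavior at $\omega=0$ and at infinity. As $\omega\to0$ the amplitudes tend to matrix elements of the commutator of $O$ with the axial charge. This commutator is an isovector, so it contributes oppositely to $A_{+-}$ and $A_{0-}$. There is no Born term, since parity forbids the vertices $DD\pi$ and $BB\pi$, and the vector mesons are not degenerate with the pseudoscalars. Thus $R$ and $\omega w$ are finite at $\omega=0$. They are also real there, by time reversal, because the absorptive parts of the amplitudes are $O(\omega^2)$.

At infinity we use a theorem of Phragm\'en and Lindel\"of \cite{Titchmarsh}. Suppose that $f$ is analytic and polynomially bounded in the upper half plane for large $|\omega|$, and continuous up to the real axis. If $f$ has finite limits as $\omega\to+\infty$ and $\omega\to-\infty$, then the two limits are equal and are approached uniformly in the half plane. It follows that our second assumption holds in all directions. We take $R$ to have no zero exactly on the real axis, and it then has a finite number of zeros $z_j$ above it.

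We can now find $\theta$. Let $F$ be analytic in the upper half plane and grow more slowly than $|\omega|^{1-\epsilon}$. Cauchy's theorem, applied to $[F(x)-F(0)]/[x(x-\omega)]$, gives $\mathrm{Im}[F(\omega)-F(0)]=H[\mathrm{Re}\,F](\omega)$, where
\[
H[f](\omega)=-\frac{\omega}{\pi}\,\mathrm{P}\!\!\int_{-\infty}^{\infty}\frac{f(x)-f(0)}{x\,(x-\omega)}\,dx .
\]
Choose for $F$ the logarithm of $R\prod_j(\omega-z_j^*)/(\omega-z_j)$. This function has no zeros, and its modulus on the real axis is $|R|$. The result is
\begin{equation}
\theta(\omega)=\theta(0)+H[\ln|R|](\omega)+\sum_j\int_0^\omega\frac{2\,\mathrm{Im}\,z_j}{|x-z_j|^2}\,dx, \tag{7}
\end{equation}
where $\theta(0)$ is $0$ or $\pi$. The last term is never negative for $\omega>0$.

By the argument principle, the number of zeros is $[\theta(+\infty)-\theta(-\infty)]/2\pi$. So there are none if $\theta$ stays in a closed subinterval of $(-\pi,\pi)$. In that case $\omega w$ is analytic too, and it can be used for $F$. We then have
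\begin{equation}
\theta(\omega)=H[\ln|R|](\omega),\qquad \omega\,\mathrm{Im}\,w(\omega)=H[x\,\mathrm{Re}\,w](\omega). \tag{8}
\end{equation}
By Eqs.~(2) and (6), the right-hand sides contain only the moduli of the three amplitudes, for the direct and the reversed transitions. These moduli therefore fix every phase, including the sign left open in Eq.~(3).

Equations (7) and (8) hold at the physical $b$ and $c$ masses. The hypothesis $\theta=0$ has been replaced, in Eq.~(8), by the condition that $\theta$ stays away from $180^\circ$. We also see that $\theta$ can vanish for all real $\omega$ only if $R$ is exactly constant. For $R$ would then continue by reflection to an entire function of at most logarithmic growth.

The simplest case is $m_b=m_c$ with $y=0$, where the tilde can be dropped. This describes actual decays in the small-velocity limit \cite{SV}, in which $m_b,m_c\to\infty$ with $\omega=m_B-m_D$ fixed. The vector mesons become degenerate in this limit. They still give no Born term, because a scalar operator cannot connect spin 0 to spin 1 at zero recoil.

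Now $\ln|R|$ and $x\,\mathrm{Re}\,w$ are even functions. Put $x=\omega e^u$. Then $H[f]$ becomes $-\pi^{-1}\,\mathrm{P}\!\int f\,du/\sinh u$, and an integration by parts gives
\begin{equation}
\theta=-\frac\pi2\left\langle\frac{d\ln|R|}{d\ln x}\right\rangle,\qquad
\omega\,\mathrm{Im}\,w=-\frac\pi2\left\langle\frac{d\,(x\,\mathrm{Re}\,w)}{d\ln x}\right\rangle . \tag{9}
\end{equation}
The brackets denote an average over $u$ with the positive normalized weight $(2/\pi^2)\ln\coth(|u|/2)$. This has the form of Bode's relation between gain and phase \cite{Bode}.

In this limit, then, the common phase measures the energy dependence of the rates relative to factorization. For example, $|\theta|<10^\circ$ whenever the logarithmic slope of $|R|$ stays below $0.11$ in magnitude. The isospin phase difference, $\delta_3-\delta_1\simeq3\,\mathrm{Im}\,w$, measures something else: the departure of $\mathrm{Re}\,w$ from a $1/\omega$ law.

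We next allow any recoil and consider large $\omega$. No condition on zeros is needed for this. Keep $m_b=m_c$ and let the common mass go to infinity, so that the tilde means just $y\to-y$. To separate $C$ from $E$, take the strange quark massless as well and write
\[
T=A(\bar B_s\to D_s^+\pi^-),\qquad A_{0-}=T+C,\qquad A_{+-}=T+E .
\]
A strange spectator is unaffected by $u\leftrightarrow d$, so the proof of Eq.~(5) gives $T(-\omega,y)=T(\omega,-y)^*$. Subtracting this from Eq.~(5) and dividing by $T$,
\begin{equation}
\frac ET(-\omega,y)=\left[\frac CT(\omega,-y)\right]^* . \tag{10}
\end{equation}

Suppose that for $\omega\to+\infty$, and for both signs of $y$,
\begin{equation}
\frac CT=\big[K_C(y)+o(1)\big]\frac{(\ln\omega)^\nu}{\omega^\lambda},\qquad
\frac ET=\big[K_E(y)+o(1)\big]\frac{(\ln\omega)^\nu}{\omega^\lambda}, \tag{11}
\end{equation}
with $\lambda>0$ and $\nu$ real. The factorization theorem of Ref.~\cite{MPS} gives $\lambda=1$, but we leave $\lambda$ free for the moment.

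Since $T/A_f$ has the same large-$\omega$ behavior as $R$, it has no zeros at large $|\omega|$. The theorem quoted above therefore applies to $\omega^\lambda(\ln\omega)^{-\nu}E/T$. Along the positive axis this function tends to $K_E(y)$. Along the negative axis $\omega^\lambda=e^{i\pi\lambda}|\omega|^\lambda$, and by Eq.~(10) it tends to $e^{i\pi\lambda}K_C(-y)^*$. The two limits must agree:
\begin{equation}
K_E(y)=e^{i\pi\lambda}K_C(-y)^* . \tag{12}
\end{equation}
This is the analog, for a weak decay, of Pomeranchuk's theorem \cite{Pom}. For $\lambda=1$ it reads
\begin{equation}
K_E(y)=-K_C(-y)^* . \tag{13}
\end{equation}
Thus $C$ and $E$ are described by one function of the recoil. In particular, measured from $T$, the phase of $D^+\pi^-$ at recoil $y$ equals the phase of $D^0\pi^-$ at recoil $-y$. Beyond the form (11), no expansion in $\alpha_s$ or $1/N_c$ is involved.

Applied directly to $w$, the same argument needs only isospin. If $w\simeq K(y)(\ln\omega)^\nu/\omega^\lambda$, then
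\begin{equation}
K(y)=-e^{i\pi\lambda}K(-y)^* . \tag{14}
\end{equation}
For $\lambda=1$, $\mathrm{Re}\,K$ is even in $y$ and $\mathrm{Im}\,K$ is odd.

This can be checked against the lowest-order formula of Refs.~\cite{MPS,MPS2}. There $K$ is proportional to a parameter $s_{\rm eff}$, built from integrals of soft functions $S(k_1,k_2)$ over the two light quark momenta with weight $1/(k_1k_2)$. The two poles have opposite $i\epsilon$ prescriptions. Taking the hermitian conjugate of the operator that defines $S$, and exchanging $b\leftrightarrow c$ and $u\leftrightarrow d$, gives $S(k_1,k_2;y)^*=S(k_2,k_1;-y)$. Hence $s_{\rm eff}(y)^*=s_{\rm eff}(-y)$, in agreement with Eq.~(14). The phase of $s_{\rm eff}$, so far a free parameter, is an odd function of the recoil.

At zero recoil, Eq.~(13) gives our main conclusion. In the small-velocity limit with $\Lambda_{\rm QCD}\ll m_B-m_D$, and to first order in $1/\omega$,
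\begin{equation}
\frac ET=-\left(\frac CT\right)^{\!*},\qquad \delta_{+-}=\delta_{0-},\qquad \delta_3=\delta_1 . \tag{15}
\end{equation}
The two favored amplitudes have equal phases and opposite shifts in modulus. In the isovector exchange picture they have opposite phases and equal moduli.

Taking $T$ real, as in Ref.~\cite{W}, we have $\mathrm{Im}\,A_3=\mathrm{Im}\,C$ and $\mathrm{Im}\,A_1=\frac12\mathrm{Im}(3E-C)=\mathrm{Im}\,C$. So the ratio $\mathrm{Im}\,A_3/\mathrm{Im}\,A_1$ is $+1$ and not $-\frac12$, unless both imaginary parts vanish at this order. The pattern of Ref.~\cite{W}, in which $E=-C$ is purely imaginary, satisfies Eq.~(12) only if $\lambda$ is an even integer. It cannot be the form of a $1/\omega$ correction.

The relation (13) extends to unequal masses and to the physical recoil, up to corrections of order $\alpha_s(m_b)$ and $\Lambda_{\rm QCD}/m_c$. The reason is that, in the factorization formula of Ref.~\cite{MPS}, the heavy masses enter $C/T$ and $E/T$ at fixed $\omega$ and $y$ only through the hard coefficients. The observed $30^\circ$ then comes from the part of $\mathrm{Im}\,K_C$ that is odd in $y$. The phase $\theta-\arg T$ comes from the part that is even. These are different quantities, and crossing gives no reason for the second to vanish.

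The fit of Ref.~\cite{Davies} indicates that it does not vanish. Its $1\sigma$ ranges are $|C/T|=0.39$--$0.63$, $|\arg(C/T)|=64^\circ$--$84^\circ$ and $|E/T|=0.07$--$0.16$. Within these ranges $|\mathrm{Im}(C/T)|\ge0.35$, which $E$ is too small to cancel.

The same numbers show the limits of our result. Since $|E|$ is much smaller than $|C|$, the function $K_C$ changes considerably between $y=1.04$ and $y=-1.04$. Equation (15) is therefore not a good numerical approximation to the physical decays. Equations (7) and (8) do apply to them, but they require moduli at energies that cannot be measured. What we have obtained is an exact expression for $\theta$ and a new constraint on the power corrections, not a number to replace $10^\circ$.

The phase of $\bar B^0\to D^+\pi^-$ is of practical interest because its difference $\Delta$ from the phase of $B^0\to D^+\pi^-$ enters the measurement of $\sin(2\beta+\gamma)$ \cite{Dunietz}. The second amplitude comes from a different operator, which crossing does not connect with $O$, so we have no bound on $\Delta$. However, the argument of Ref.~\cite{W} that $\Delta$ is very small applies isovector exchange to both amplitudes. We have seen that in the small-velocity limit this fails already for the favored one.

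For $D^*\pi$ the leading contribution to $w$ is the same as for $D\pi$ \cite{MPS}. Its isospin phase difference is therefore also odd in the recoil at this order.

For $D\rho$ our proof of analyticity does not apply, since the $\rho$ is massive. At lowest order in $\alpha_s$, however, the same $s_{\rm eff}$ governs these decays \cite{MPS,MPS2}. To that accuracy their isospin phase difference vanishes at zero recoil as well.

\begin{thebibliography}{99}
\bibitem{W} L. Wolfenstein, Phys. Rev. D {\bf 69}, 016006 (2004), hep-ph/0309166.
\bibitem{Davies} J. Davies, S. Schacht, N. Skidmore and A. Soni, arXiv:2403.04878, Tables III and IV.
\bibitem{BBNS} M. Beneke, G. Buchalla, M. Neubert and C. T. Sachrajda, Nucl. Phys. B {\bf 591}, 313 (2000).
\bibitem{Huber} T. Huber, S. Kr\"ankl and X.-Q. Li, JHEP {\bf 09}, 112 (2016).
\bibitem{MPS} S. Mantry, D. Pirjol and I. W. Stewart, Phys. Rev. D {\bf 68}, 114009 (2003).
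\bibitem{CR} C.-W. Chiang and J. L. Rosner, Phys. Rev. D {\bf 67}, 074013 (2003).
\bibitem{BBL} B. Bhattacharya, R. Boumris and D. London, arXiv:2610.20611.
\bibitem{Suzuki} M. Suzuki, hep-ph/9807414.
\bibitem{Caprini} I. Caprini, L. Micu and C. Bourrely, hep-ph/9904214.
\bibitem{Buchler} M. B\"uchler, G. Colangelo, J. Kambor and F. Orellana, Phys. Lett. B {\bf 521}, 22 (2001).
\bibitem{GGT} M. Gell-Mann, M. L. Goldberger and W. E. Thirring, Phys. Rev. {\bf 95}, 1612 (1954).
\bibitem{Titchmarsh} E. C. Titchmarsh, {\it The Theory of Functions}, 2nd ed. (Oxford, 1939), Secs. 5.61--5.64.
\bibitem{SV} M. A. Shifman and M. B. Voloshin, Sov. J. Nucl. Phys. {\bf 47}, 511 (1988).
\bibitem{Bode} H. W. Bode, {\it Network Analysis and Feedback Amplifier Design} (Van Nostrand, 1945). For the role of zeros see J. S. Toll, Phys. Rev. {\bf 104}, 1760 (1956).
\bibitem{Pom} I. Ya. Pomeranchuk, Sov. Phys. JETP {\bf 7}, 499 (1958). The method of proof used here is the standard one for scattering amplitudes; see M. Sugawara and A. Kanazawa, Phys. Rev. {\bf 123}, 1895 (1961). A similar continuation between Pauli interference and weak annihilation is familiar for inclusive widths.
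\bibitem{MPS2} S. Mantry, D. Pirjol and I. W. Stewart, hep-ph/0401058, Eqs. (14)--(16).
\bibitem{Dunietz} I. Dunietz, Phys. Lett. B {\bf 427}, 179 (1998).
\end{thebibliography}

\end{document}
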